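\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\bOm}{\overline\Omega}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\PSpl}{PSpl}
\DeclareMathOperator{\Hom}{Hom}

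\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Smoothing singular K3 surfaces]{A local-to-global principle for smoothing singular K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fantechi and Mir\'o-Roig were led by moduli of sheaves to the problem of deciding which singular K3 surfaces can be smoothed together with a line bundle. We prove that this problem is local around the singular locus. A reduced projective Gorenstein K3 surface is smoothable if and only if a neighbourhood of its singular locus can be smoothed together with the $2$-form. The smoothing can then be chosen projective, and such that all line bundles extend to it. No further assumption is made on the singularities. In particular, a normal K3 surface is a limit of smooth K3 surfaces if and only if each of its singular points is smoothable.
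\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We work over $\CC$ and use the name \emph{K3 surface} in the broad sense of \cite{FM}: a reduced, connected, projective Gorenstein surface $X$ such that $\omega_X\cong\cO_X$ and $H^1(X,\cO_X)=0$. The surface may be reducible, and its singular locus may contain curves. We fix a generator $\sigma$ of $\omega_X$.

Fantechi and Mir\'o-Roig \cite{FM} study the moduli spaces $\PSpl(r;L,c_2)$ of simple perfect sheaves on $X$ with determinant $L$. Two of their main results assume that $(X,L)$ is \emph{smoothable}, i.e., that $X$ has a projective smoothing to which $L$ extends. They point out that the smoothable pairs have not been classified, and they give a sufficient criterion. Our main result says that this problem has no global part.

By a \emph{local smoothing} of $X$ we mean a smoothing of an arbitrarily small analytic neighbourhood of $\Sing X$ to which $\sigma$ extends (Definition \ref{def_local}).

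\begin{theorem}\label{main}
For a K3 surface $X$, the following are equivalent:
\begin{enumerate}
\item $X$ has a local smoothing;
\item $X$ has a projective smoothing;
\item $X$ has a projective smoothing $\cX\to B$ such that the restriction map $\Pic(\cX)\to\Pic(X)$ is surjective.
\end{enumerate}
In particular, the smoothability of a pair $(X,L)$ does not depend on $L$.
\end{theorem}

The singularities need not be isolated, lci or semi log canonical, and no obstruction space is assumed to vanish. For normal surfaces the condition on $\sigma$ is automatic, and we obtain:

\begin{theorem}\label{normal}
Let $X$ be a normal K3 surface and $L\in\Pic(X)$.
\begin{enumerate}
\item The pair $(X,L)$ is smoothable if and only if every singular point of $X$ is smoothable.
\item In that case, for every embedding $X\subset\PP^m$, the surface $X$ is a flat limit of smooth K3 surfaces in $\PP^m$.
\item The condition in \textup{(1)} holds if every singular point of $X$ is lci or has embedding dimension at most $5$.
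\end{enumerate}
\end{theorem}

For sheaves, one and the same degeneration then serves all the moduli spaces.

\begin{corollary}\label{sheaves}
Let $X$ be a K3 surface with a local smoothing. There is a projective smoothing $\cX\to B$ such that every simple perfect sheaf of positive rank on $X$ extends, after an \'etale base change, to a flat family of simple sheaves on the fibres. Moreover, the conclusions of \cite[Theorems 1.1(3) and 1.3(2)]{FM} hold for every determinant.
\end{corollary}

The classical way to globalize a smoothing is to show that \emph{all} deformations of the singularities globalize. The criteria of Burns and Wahl \cite{BW}, Tziolas \cite{Tz}, and Fantechi and Mir\'o-Roig \cite[Theorem 5.12]{FM} (see also \cite{FM2}) are of this kind, and rest on the vanishing of $H^2(X,T_X)$. The closest precedent of Theorem \ref{normal} is due to Arbarello, Bruno and Sernesi \cite[Part 2]{ABS}. They pass from local to embedded smoothings for surfaces with canonical hyperplane sections, by realizing the deformations of the singular points in projective space, and they apply this to rational and elliptic ruled surfaces. For an arbitrary normal K3 surface such a realization is impossible: it already fails for some quartics (Example \ref{ex_obstructed}).

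A second approach uses Hodge theory. It applies to normal and toroidal crossings \cite{Fr,KN,FFR,CLM} and, in dimension at least three, to certain isolated log canonical singularities \cite{FL,Te,Im}. The analogue of Theorem \ref{main} for Calabi--Yau threefolds is false, even when the only singularity is a node \cite{Na}.

Our proof modifies the given local smoothing while it globalizes it. In Section \ref{sec_model} we replace it by an orbifold semistable model on which $\sigma$ has poles but no zeros. This replaces $X$ by a surface $Y$ to which Hodge theory applies, but whose dualizing sheaf is in general no longer trivial. In Section \ref{sec_form} we correct $\sigma$ to a global closed $2$-form of square zero, keeping its polar part fixed and controlling its periods. In Section \ref{sec_deformation} we show that this form defines a formal smoothing of $Y$. Because the polar part was not changed, the smoothing contracts to a deformation of $X$; because of the choice of periods, all line bundles extend. Section \ref{sec_projective} completes the proof of Theorem \ref{main}, and Section \ref{sec_applications} contains the applications.

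Several ideas are borrowed. Deforming a Poisson manifold along closed $(1,1)$-forms without changing the zero locus of the Poisson structure is due to Hitchin \cite{Hi}, and Fiorenza and Manetti \cite{FiM} showed that this only requires the surjectivity of $H^2(\CC)\to H^2(\cO)$. Gluing de Rham complexes before a deformation is known to exist is an idea of Chan, Leung and Ma \cite{CLM}. Smoothings of normal crossing surfaces were constructed by gluing $2$-forms in \cite{DY}.

\section{Notation and background material}

Sheaves are taken in the classical topology. We write $\Delta$ for a small disc with coordinate $t$; a \emph{base change} is a map $t\mapsto t^m$, after which the new coordinate is again called $t$. For a K3 surface $X$ we set
\[
Z:=\Sing X,\qquad U:=X\setminus Z.
\]
Thus $Z$ is compact of dimension at most $1$. We follow \cite{KM} for the terminology of birational geometry.

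\subsection{Smoothings and local smoothings}

As in \cite[Definition 2.1]{FM}, a \emph{projective smoothing} of $X$ is a flat projective morphism $\cX\to B$ to a smooth connected algebraic curve which has $X$ as its fibre over a point $b_0$, and whose other fibres are smooth. The fibres near $b_0$ are then K3 surfaces \cite[Remark 2.3]{FM}.

\begin{definition}\label{def_local}
A \emph{local smoothing} of $X$ consists of an open neighbourhood $V\subset X$ of $Z$, a flat holomorphic map $t:\cV\to\Delta$ with central fibre $V$ and smooth other fibres, and a section of $\omega_{\cV/\Delta}$ which restricts to $\sigma|_V$.
\end{definition}

\begin{remark}\label{rem_local}
(1) We regard $\cV$ as a germ along $Z$ and shrink it freely. So we may assume that the given section generates $\omega_{\cV/\Delta}$; we denote it by $\sigma$ as well.

(2) The threefold $\cV$ is Gorenstein, and smooth over $\Delta$ outside $Z$. Hence it is normal. A base change of a local smoothing is a local smoothing.

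(3) The existence of a local smoothing can be checked on each connected component of $Z$ separately.
\end{remark}

We will also use the following vanishing. Let $\cF$ be a coherent sheaf on a complex space, $C$ a compact analytic subset of dimension at most $1$, and $\cF|_C$ the topological restriction. Then
\begin{equation}\label{curve}
H^2(C,\cF|_C)=0.
\end{equation}
Indeed, $C$ is the union of two Stein open subsets, and Stein subspaces have a basis of Stein neighbourhoods \cite{Si}; so the Mayer--Vietoris sequence applies.

\subsection{Orbifold semistable families}

\begin{definition}
A holomorphic map $t:\cY\to\Delta$ from a normal threefold is \emph{orbifold semistable} if it is smooth outside the central fibre, and every point of the central fibre has a neighbourhood $\cN/G$ of the following type. The chart $\cN\subset\CC^3$ is a neighbourhood of the origin with coordinates $x_0,x_1,x_2$; we have $t=x_0\cdots x_r$ for some $0\le r\le2$; and $G$ is a finite diagonal group which fixes $t$ and acts freely where $t\ne0$.
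\end{definition}

Such a group contains no reflections, so the charts are \'etale in codimension one. We denote by $\tOm^p$ and $\Omega^p$ the sheaves on $\cY$ of $G$-invariant absolute and relative $p$-forms with logarithmic poles along $t=0$. They are reflexive, hence independent of the charts, and
\[
\Omega^\bullet=\tOm^\bullet/\big(\tfrac{dt}{t}\wedge\tOm^{\bullet-1}\big),\qquad \Omega^0=\cO_\cY,\qquad \Omega^2=\omega_{\cY/\Delta}.
\]
The central fibre is reduced and Cohen--Macaulay, with dualizing sheaf $\Omega^2/t\Omega^2$. Sheaves on a family over $\Delta$ will be tacitly restricted to the topological space of the central fibre.

\begin{lemma}\label{local_forms}
Let $\cY\to\Delta$ be orbifold semistable.
\begin{enumerate}
\item Every base change of $\cY$ is orbifold semistable.
\item The complex $t^k\tOm^\bullet$ is exact for every $k\ge1$.
\item Let $u$ be a variable of degree $0$ with $du=dt/t$. The map $(\tOm^\bullet/t\tOm^\bullet)[u]\to\Omega^\bullet/t\Omega^\bullet$ which kills $u$ and $dt/t$ is a quasi-isomorphism.
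\end{enumerate}
\end{lemma}

\begin{proof}
(1) For the base change $t=s^m$, put $x_i=y_i^m$ for $i\le r$ and $s=y_0\cdots y_r$. This is a chart, for the group of diagonal transformations which fix $s$ and cover an element of $G$.

(2), (3) Taking invariants is exact, so we may work on a chart, where these are Steenbrink's computations \cite{St}, \cite[\S11.2]{PS}. For (2), the Lie derivative along $x_0\partial_{x_0}$ is homotopic to zero and invertible on $t^k\tOm^\bullet$. For (3), the cohomology of $\tOm^\bullet/t\tOm^\bullet$ at the origin is the exterior algebra on $dx_0/x_0,\dots,dx_r/x_r$. Both complexes in the statement have as cohomology the quotient of this algebra by $dt/t$.
\end{proof}

\section{A semistable model of a local smoothing}\label{sec_model}

From here until the proof of Theorem \ref{main}, we fix a singular K3 surface $X$ and a local smoothing $\cV$. Suppose that $\rho:\cY\to\cV$ is a proper bimeromorphic morphism which is an isomorphism over $\cV\setminus Z$. Its central fibre $Y_V$ can be glued to $U$ along $V\setminus Z$. We call the resulting compact surface $Y$ the \emph{completed central fibre}. It has a morphism to $X$, also denoted by $\rho$.

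\begin{proposition}\label{model}
After a base change, there is a morphism $\rho:\cY\to\cV$ as above with the following properties.
\begin{enumerate}
\item The family $\cY\to\Delta$ is orbifold semistable.
\item We have $\omega_{\cY/\Delta}=I\sigma$, where $I\subset\cO_\cY$ is an ideal which is trivial over $\cV\setminus Z$ and contains a power $t^N$ of $t$.
\item The morphism $Y\to X$ factors through a projective surface $Y'$ with Du Bois singularities, and $H^2(Y',\cO_{Y'})\to H^2(Y,\cO_Y)$ is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a minimal model.} By resolution of singularities and semistable reduction \cite{KKMS}, after a base change there is a projective morphism $g:\cW\to\cV$ from a manifold with reduced simple normal crossing central fibre, which is an isomorphism over $\cV\setminus Z$. It is built from blow-ups over $Z$ and a finite map, so there is a $g$-ample divisor $A$ supported over $Z$. On every model we represent the canonical divisor $K$ by the divisor of $\sigma\wedge dt$, which is also supported over $Z$.

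Over a small Stein neighbourhood of a point of $Z$, the $K$-minimal model program with scaling of $A$ exists and terminates with a model $\cW_m$ on which $K$ is relatively nef \cite[Theorem 1.7]{Fu}. This model is terminal. Let $\cW^\circ\subset\cW_m$ be the open set where $\cW_m\dashrightarrow\cW$ is an isomorphism; its complement has codimension at least $2$. The central fibre is a principal divisor, so the program is also one for the pair formed with the central fibre. Hence this pair is dlt on $\cW_m$, and all its log canonical centres meet $\cW^\circ$.

To glue these local models we pass to an ample model, as in \cite{LM}. There is a $\lambda>0$ such that $K+\lambda A$ is nef on $\cW_m$ and all steps of the program are $(K+\eps A)$-negative for $0\le\eps<\lambda$. For rational $\eps\in(0,\lambda)$, the base point free theorem gives a morphism
\[
c:\cW_m\longrightarrow\cY':=\Proj\bigoplus_{j\ge0}g_*\cO_\cW\big(\lfloor j(K+\eps A)\rfloor\big).
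\]
Since $Z$ is compact, one $\eps$ works over a whole neighbourhood of $Z$, and the formula defines $\cY'$ there.

A curve $C$ contracted by $c$ satisfies $K\cdot C=A\cdot C=0$, because $K$ and $K+\lambda A$ are both nef. Such a curve does not meet $\cW^\circ$. Otherwise, a member of a multiple of $|A|$ on $\cW$ which passes through a point of $C\cap\cW^\circ$ without containing the curve would give $A\cdot C>0$. So $c$ is an isomorphism on $\cW^\circ$. It is crepant, since $K$ is semiample and trivial on its fibres. Therefore $\cY'$ is terminal, it forms a dlt pair with its central fibre, and $K_{\cY'}$ is nef over $\cV$. By the negativity lemma \cite[Lemma 3.39]{KM},
\begin{equation}\label{antieffective}
K_{\cY'}=-D\quad\text{with $D$ an effective integral divisor over $Z$.}
\end{equation}

Let $Y'$ be the completed central fibre of $\cY'$. The relatively ample divisor $K+\eps A$ is supported over $Z$, so a multiple of it defines a line bundle on $Y'$ which is ample over $X$. Thus $Y'$ is projective. It is semi log canonical by adjunction, hence Du Bois \cite[Corollary 6.32]{Ko}.

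\emph{Step 2: local structure} (compare \cite{Ka}). In a dlt pair, the irreducible components of an intersection of $j$ boundary divisors are log canonical centres of codimension $j$; they are normal and pairwise disjoint, and the pair has simple normal crossings at their general points \cite[Theorem 4.16]{Ko}. Since terminal threefold singularities are isolated, our pair has simple normal crossings outside a finite set. At each point of this set we take a small analytic $\QQ$-factorialization \cite[Theorem 1.24]{Fu}, which changes nothing away from the point. The new pair is still dlt, with terminal total space, and now every component of the central fibre is $\QQ$-Cartier. Let $p$ be one of the finitely many points where it does not have simple normal crossings. Then $p$ lies on one or two components.

Suppose that $p$ lies on two components $S_0$ and $S_1$. Let $\cN$ be the index one cover of $S_0$ at $p$. It is cyclic and \'etale away from $p$. On it $t=x_0x_1$, where $x_i$ is an eigenfunction defining the preimage of $S_i$. The pair $(\cN,\{t=0\})$ is dlt, so the curve $\{x_0=x_1=0\}$ has smooth reduction. This curve is also Cohen--Macaulay and generically reduced, hence smooth. So $\cN$ is smooth, and adding a third eigenfunction $x_2$ gives an orbifold semistable chart.

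Suppose that $p$ lies on one component $S$. Near $p$, the divisor $D$ is an integral multiple of $S=\{t=0\}$, so $K$ is Cartier. By adjunction $S$ is klt and Gorenstein, so $p$ is a Du Val point of $S$.

\emph{Step 3: conclusion.} After a further base change, the families at these Du Val points have simultaneous minimal resolutions \cite[Theorem 4.28]{KM}, which are isomorphisms away from the points. Let $\cY$ be the result. Property (1) follows from Lemma \ref{local_forms}(1). The relative canonical divisor commutes with base change and with small modifications. So by \eqref{antieffective} the form $\sigma$ has no zeros on $\cY$, and its poles lie over $Z$. This is (2). Finally, all modifications made in Steps 2 and 3 are between threefolds with rational singularities, and a base change does not affect the central fibre. Restricting to $t=0$, we get $R\nu_*\cO_Y=\cO_{Y'}$ for the morphism $\nu:Y\to Y'$. This gives (3).
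\end{proof}

We fix such a model. Since $\cV$ is normal, $\rho_*\cO_\cY=\cO_\cV$; in particular $Y$ is connected. The space $\cY$ has quotient singularities and $I\cong\omega_\cY$, so the Grauert--Riemenschneider theorem gives
\begin{equation}\label{GR}
R^i\rho_*I=0\quad\text{and hence}\quad R^i\rho_*(I/tI)=0\qquad\text{for all } i>0.
\end{equation}

The next lemma contains all that we need from the Hodge theory of $Y$.

\begin{lemma}\label{hodge}
There is a subspace $P\subset H^2(Y,\CC)$ which surjects onto $H^2(Y,\cO_Y)$ and satisfies $P\cdot c_1(\rho^*L)=0$ in $H^4(Y,\CC)$ for all $L\in\Pic(X)$.
\end{lemma}

\begin{proof}
Let $I^{p,q}$ be Deligne's splitting of the mixed Hodge structure on the cohomology of $Y'$. It is compatible with morphisms and with cup products \cite{PS}. Since $Y'$ is Du Bois, $H^2(Y',\CC)\to H^2(Y',\cO_{Y'})$ is surjective with kernel $F^1$. So it is an isomorphism on $P':=\bigoplus_qI^{0,q}$. The pullback of $c_1(L)$ to $Y'$ is a difference of pullbacks of hyperplane classes, so it lies in $I^{1,1}$. Its product with $P'$ lies in $\bigoplus_qI^{1,q}H^4(Y')$, which is zero because $H^4(Y')$ is pure of type $(2,2)$. We take for $P$ the pullback of $P'$.
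\end{proof}

\section{A symplectic form with prescribed polar part}\label{sec_form}

The surface $Y$ is covered by the open sets $Y_V$ and $U$. Each is the central fibre of an orbifold semistable family, namely $\cY$ and $U\times\Delta$. We call these the two \emph{reference families}. On $U\times\Delta$ we put $I=\cO$ and let $\sigma$ be the constant form. In general the reference families cannot be glued. In this section we glue their de Rham complexes, and then their $2$-forms.

\subsection{Gluing the de Rham complexes}

The complexes $\Omega^\bullet/t\Omega^\bullet$ of the two reference families agree on $V\setminus Z$. They define a complex $\bOm^\bullet$ on $Y$, with $\bOm^0=\cO_Y$ and $\bOm^2=\omega_Y$. Its hypercohomology is a finite dimensional graded algebra, which we denote by $\HH^\bullet$.

Embed $Y$ topologically in some $\mathbb R^n$, and let $(\cC^\bullet,d'')$ be the topological restriction to $Y$ of the complex of smooth complex valued forms. It is a graded commutative resolution of the constant sheaf $\CC$, and $\cC^0$ has partitions of unity. For a coherent sheaf $\cF$ without $t$-torsion on a reference family, set
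\[
\cC^q(\cF):=\varprojlim_k\ \cC^q\otimes_\CC(\cF/t^k\cF).
\]
These are fine sheaves without $t$-torsion. The kernel of $d''$ on $\cC^0(\cF)$ is the $t$-adic completion $\widehat\cF$, whose sections we call \emph{holomorphic}. Modulo $t$, the complex $\cC^\bullet(\cF)$ is a fine resolution of $\cF/t\cF$.

On each of $Y_V$ and $U$ we obtain sheaves of graded commutative differential algebras
\[
\cB:=\bigoplus_{p,q}\cC^q(\tOm^p),\qquad \cA:=\bigoplus_{p,q}\cA^{p,q},\quad \cA^{p,q}:=\cC^q(\Omega^p),
\]
with total differential $d$. The algebra $\cA$ is the quotient of $\cB$ by $dt/t$, and $\cA^i$ will denote its part of total degree $i$.

\begin{lemma}\label{gluing}
Over $V\setminus Z$ there is an isomorphism between the two differential algebras $\cB$ which fixes $\cC^\bullet$, $t$ and $dt/t$, and is the natural identification modulo $t$.
\end{lemma}

\begin{proof}
Let $W=V\setminus Z$ and let $\cT$ be the relative tangent sheaf of $W\times\Delta$. The completion of $\cV$ along $W$ is obtained from that of $W\times\Delta$ by regluing with a cocycle $\exp(v_{ij})$, where $v_{ij}\in t\widehat\cT$.

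For $v\in t\,\cC^0(\cT)$, let $i_v$ be the $\cC^\bullet$-linear contraction and put $\delta_v:=di_v+i_vd$. This is a derivation of $\cB$ with values in $t\cB$. It commutes with $d$ and kills $\cC^\bullet$, $t$ and $dt/t$. Cartan's formulas give $[\delta_v,\delta_w]=\delta_{[v,w]}$ for the $\cC^0$-linear bracket, and $\delta_v$ is the Lie derivative when $v$ is holomorphic. So the action of $\exp(t\widehat\cT)$ on $\cB$ extends to the sheaf of groups $\exp(t\,\cC^0(\cT))$. The $t$-adic graded pieces of this sheaf are $\cC^0$-modules. Using a partition of unity, we can therefore write the cocycle as a coboundary in the larger group, one order at a time. Such a trivialization is the required isomorphism.
\end{proof}

From now on $\cB$ and $\cA$ denote the glued sheaves on $Y$. The bigrading of $\cA$ is only defined on $Y_V$ and on $U$ separately, but that of $\cA/t\cA=\cC^\bullet\otimes\bOm^\bullet$ is global. A bar over a section of $\cA$ denotes its reduction modulo $t$.

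\begin{lemma}\label{constant}
There is an isomorphism of graded $\CC[[t]]$-algebras
\[
H^\bullet(\Gamma(Y,\cA),d)\cong\HH^\bullet[[t]]
\]
which is the natural map modulo $t$, and under which the classes coming from $H^\bullet(Y,\CC)$ are constant series.
\end{lemma}

\begin{proof}
Consider the homomorphisms of differential algebras
\[
\Gamma(Y,\cB)[u]\longrightarrow\Gamma(Y,\cA)\longrightarrow\Gamma(Y,\cA/t\cA),
\]
where $du=dt/t$ and the first map kills $u$ and $dt/t$. The complex $\Gamma(Y,t\cB)$ is $t$-adically complete, and its graded pieces are acyclic by Lemma \ref{local_forms}(2). So it is acyclic, and so is $\Gamma(Y,t\cB)[u]$. By Lemma \ref{local_forms}(3), the composition of the two maps is then a quasi-isomorphism.

This gives a homomorphism of algebras $\HH^\bullet\to H^\bullet(\Gamma(Y,\cA))$ which splits the reduction modulo $t$ and is compatible with the maps from $H^\bullet(Y,\CC)$. Choosing cocycles, we get a map $\HH^\bullet[[t]]\to\Gamma(Y,\cA)$ of complete complexes without $t$-torsion. It is a quasi-isomorphism modulo $t$, hence a quasi-isomorphism.
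\end{proof}

\subsection{Admissible forms}

The two forms $\sigma$ are closed sections of $t^{-N}\cA^2$ over $Y_V$ and over $U$. On the overlap they are regular and congruent modulo $t\cA^2$. So the following definition is unambiguous.

\begin{definition}
A section $\Theta$ of $\cA^2[1/t]$ is \emph{admissible} if $\Theta-\sigma\in t\cA^2$ and $\Theta^2=0$.
\end{definition}

We describe admissible forms on either of the two open sets. By Proposition \ref{model}(2), division by $\sigma$ maps $\cA^{2,q}$ isomorphically onto $\cC^q(I)\subset\cA^{0,q}$. The same holds for division by $\sigma+\beta$ with $\beta\in t\cA^{2,0}$, since $1+\beta/\sigma$ is a unit. Write
\[
\Theta=\sigma+\beta+\alpha+c,\qquad \beta\in t\cA^{2,0},\quad\alpha\in t\cA^{1,1},\quad c\in t\cA^{0,2}.
\]
The component of type $(2,2)$ of $\Theta^2$ vanishes if and only if
\begin{equation}\label{param}
c=-\frac{\alpha^2}{2(\sigma+\beta)}.
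\end{equation}
The other components, $2\alpha c$ and $c^2$, then vanish too. Indeed, on a chart $\alpha=a_1e_1+a_2e_2$, where $e_1,e_2$ is a basis of the relative logarithmic $1$-forms and the $a_i$ have type $(0,1)$. We have $a_i^2=0$, and $c$ is a multiple of $a_1a_2$. Thus admissible forms correspond bijectively to pairs $(\beta,\alpha)$. It is essential here that $\sigma$ has no zeros.

\begin{lemma}\label{admissible}
Admissible forms exist on $Y$. Let $\Theta$ be one, let $k\ge1$, and let $\gamma\in\Gamma(Y,\cA^2)$.
\begin{enumerate}
\item If $\bar\gamma^{0,2}=0$, there is an admissible form on $Y$ congruent to $\Theta+t^k\gamma$ modulo $t^{k+1}\cA^2$.
\item If $\Theta+t^k\gamma$ is closed, then $d''\bar\gamma^{0,2}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\chi\in\Gamma(Y,\cC^0)$ with support in $Y_V$ and equal to $1$ near $\rho^{-1}(Z)$. On the overlap, the form $\sigma$ of $\cY$ corresponds to a pair $(\beta,\alpha)$ with respect to the reference family $U\times\Delta$. The pair $(\chi\beta,\chi\alpha)$ defines an admissible form on $U$, which extends to $Y$ by the form $\sigma$ of $\cY$.

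(1) By \eqref{param}, changing $(\beta,\alpha)$ by a multiple of $t^k$ changes $c$ by a multiple of $t^{k+1}$. We first add $t^k\chi(\gamma^{2,0},\gamma^{1,1})$ to the pair of $\Theta$, using the bigrading of $Y_V$. We then add $t^k(1-\chi)(\gamma^{2,0},\gamma^{1,1})$ to the pair of the resulting form, using the bigrading of $U$.

(2) From $\Theta^2=0$ we get $\Theta\,d\Theta=0$, hence $\Theta\,d\gamma=0$. The component of type $(2,3)$ of this equation is
\[
(\sigma+\beta)(d\gamma)^{0,3}=-\alpha\,(d\gamma)^{1,2}-c\,(d\gamma)^{2,1}\in t\cA^{2,3}.
\]
Dividing by $\sigma+\beta$, we see that $(d\gamma)^{0,3}=d''\gamma^{0,2}$ is a multiple of $t$.
\end{proof}

By Lemma \ref{constant}, a closed section $\Xi$ of $\cA^2[1/t]$ over $Y$ has a class
\[
[\Xi]=\sum_k\theta_k(\Xi)\,t^k\in\HH^2((t)).
\]
We use the letter $P$ also for the image in $\HH^2$ of the subspace of Lemma \ref{hodge}.

\begin{theorem}\label{closed_form}
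There is a closed admissible form $\Theta$ on $Y$ such that $\theta_k(\Theta)\in P$ for all $k\ge1$.
\end{theorem}

\begin{proof}
Let $\Theta_1$ be any admissible form on $Y$. Then $d\Theta_1=t\eta$, with $\eta\in\Gamma(Y,\cA^3)$ closed. Since $t^{N+1}\eta=d(t^N\Theta_1)$ and $t^N\Theta_1$ is a section of $\cA^2$, the class of $\eta$ is $t$-torsion. By Lemma \ref{constant} it is zero. So there is a closed form $\Xi_1=\Theta_1+t\gamma_1$ with $\gamma_1\in\Gamma(Y,\cA^2)$.

Suppose that we have a closed form $\Xi_k=\Theta_k+t^k\gamma_k$, with $\Theta_k$ admissible, $\gamma_k\in\Gamma(Y,\cA^2)$, and $\theta_j(\Xi_k)\in P$ for $1\le j<k$. We change $\gamma_k$ twice by closed sections of $\cA^2$; this does not affect $\theta_j$ for $j<k$. With the first change we make $\theta_k$ vanish. By Lemma \ref{admissible}(2), $\bar\gamma_k^{0,2}$ then defines a class in $H^2(Y,\cO_Y)$. By Lemma \ref{hodge} we can write
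\[
\bar\gamma_k^{0,2}=\mu+d''\bar\zeta,
\]
where $\mu\in\Gamma(Y,\cC^2)$ is closed with class in $P$, and $\bar\zeta\in\Gamma(Y,\cC^1\otimes\cO_Y)$. Lift $\bar\zeta$ to $\zeta\in\Gamma(Y,\cA^1)$ and subtract $\mu+d\zeta$ from $\gamma_k$. Call $\Xi_{k+1}$ the closed form obtained in this way. We have $\theta_k(\Xi_{k+1})=-[\mu]\in P$. By Lemma \ref{admissible}(1), $\Xi_{k+1}$ is congruent modulo $t^{k+1}\cA^2$ to an admissible form $\Theta_{k+1}$. So the induction continues.

Since $\Xi_{k+1}-\Xi_k\in t^k\cA^2$, the sequences $\Xi_k$ and $\Theta_k$ converge to the same limit. It has the required properties.
\end{proof}

\section{From the symplectic form to a deformation of $X$}\label{sec_deformation}

We fix a form $\Theta$ as in Theorem \ref{closed_form}. A \emph{formal deformation} of a compact complex space will be a compatible system of flat deformations over the rings $\CC[t]/t^k$.

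\subsection{A formal smoothing of $Y$}

We first show that $\Theta$ is locally equivalent to a holomorphic form.

\begin{lemma}\label{normal_form}
Let $S$ be a Stein open subset of $Y_V$ or of $U$. There is an automorphism $h$ of the differential $\CC[[t]]$-algebra $\cA|_S$, congruent to the identity modulo $t$, such that
\begin{enumerate}
\item $h(\Theta)=\sigma+\beta$, with $\beta\in t\,\Gamma(S,\widehat\Omega^2)$ holomorphic;
\item $h(f)-f\in t\,\cC^0(I)$ for every local section $f$ of $\cA^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that, after applying such an automorphism, $\Theta=\sigma+\beta+t^k\eta$ is closed and admissible, with $\beta\in t\,\Gamma(S,\widehat\Omega^2)$ and $\eta\in\Gamma(S,\cA^2)$. This holds for $k=1$ with $\beta=0$. The form $\eta$ is closed, and $\bar\eta^{0,2}=0$ by \eqref{param}. Hence $d''\bar\eta^{1,1}=0$. Since $H^1(S,\bOm^1)=0$, there is a $\gamma\in\Gamma(S,\cA^{1,0})$ such that $\bar\eta-d\bar\gamma$ has type $(2,0)$. Being closed, this difference is a section of $\omega_Y$. As $S$ is Stein, it lifts to some $\beta'\in\Gamma(S,\widehat\Omega^2)$.

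Let $v$ be the relative vector field with coefficients in $\cC^0$ defined by $i_v\sigma=\gamma$. For $\xi\in\Omega^1$ we have $i_v\xi=-(\gamma\wedge\xi)/\sigma\in\cC^0(I)$. So $v$ is a regular logarithmic vector field, and the derivation $\delta_v=di_v+i_vd$ of $\cA|_S$ maps $\cA^0$ into $\cC^0(I)$. Moreover $i_v\Theta\in\gamma+t\cA^1$, so $\delta_v\Theta\in d\gamma+t\cA^2$. Therefore
\[
\exp(-t^k\delta_v)\,\Theta\equiv\sigma+\beta+t^k\beta'\pmod{t^{k+1}\cA^2},
\]
and the left hand side is again closed and admissible. The composition of these automorphisms over all $k$ converges to the required $h$.
\end{proof}

We define a sheaf of $\CC[[t]]$-algebras on $Y$, and an ideal in it, by
\[
\cO_\fY:=\{f\in\cA^0\mid\Theta\,df=0\},\qquad J:=\cO_\fY\cap\cC^0(I).
\]

\begin{proposition}\label{formalY}
\begin{enumerate}
\item The pair $(\cO_\fY,J)$ is locally isomorphic to the completion $(\widehat\cO,\widehat I)$ of a reference family, by isomorphisms inducing the identity on $\cO_Y$. In particular $\fY$ is a formal deformation of $Y$.
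\item Over $Y_V$ there is a canonical isomorphism of algebras $\cO_\fY/tJ\cong\cO_\cY/tI$, which identifies $J/tJ$ with $I/tI$.
\item We have $J\Theta\subset\cA^2$. Modulo $t$, the map $f\mapsto f\Theta$ is an isomorphism from $J/tJ$ onto $\omega_Y\subset\cA^2/t\cA^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $h$ be as in Lemma \ref{normal_form}. For $f\in\cA^0$ we have $(\sigma+\beta)\,df=(\sigma+\beta)\,d''f$, which vanishes if and only if $f$ is holomorphic. So $h(\cO_\fY)=\widehat\cO$. By Lemma \ref{normal_form}(2), $h$ preserves $\cC^0(I)$, so $h(J)=\widehat I$. This proves (1).

The automorphism $h$ induces the identity on $\cA^0/t\,\cC^0(I)=\cC^0\otimes(\cO_\cY/tI)$. Hence $\cO_\fY/tJ$ and $\cO_\cY/tI$ are the same subsheaf of it, and so are $J/tJ$ and $I/tI$. This proves (2). Finally, for $f\in J$ we have $h(f\Theta)=h(f)(\sigma+\beta)\in\widehat\Omega^2$, which gives (3).
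\end{proof}

\subsection{Contracting the deformation}

The sheaf $R^1\rho_*\cO_Y$ need not vanish, and $\rho_*\cO_Y$ may be larger than $\cO_X$. So the usual criterion for contracting a deformation does not apply. We use Proposition \ref{formalY}(2) instead.

The graded pieces $t^kJ/t^{k+1}J$ are isomorphic to $\omega_Y$. By \eqref{GR} they have no higher cohomology on the preimage of a Stein open subset of $X$. Since $J$ is $t$-adically complete, it follows that
\begin{equation}\label{GRJ}
R^i\rho_*J=0\qquad\text{for all }i>0.
\end{equation}
Over $V$, we say that a section $f$ of $\rho_*\cO_\fY$ \emph{matches} a section $g$ of $\cO_\cV$ if the two have the same image in $\rho_*(\cO_\fY/tJ)=\rho_*(\cO_\cY/tI)$. Let
\[
\cO_\fX\subset\rho_*\cO_\fY
\]
be the subalgebra of the sections which, locally over $V$, match some section of $\cO_\cV$. This is no condition outside $Z$.

\begin{proposition}\label{formalX}
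The sheaves $\cO_\fX/t^k\cO_\fX$ define a formal deformation $\fX$ of $X$, and $\rho$ extends to a morphism $\fY\to\fX$. There are exact sequences
\begin{gather}
0\to\cO_\fX\xrightarrow{\ t\ }\cO_\fX\to\cO_X\to0,\label{seq1}\\
0\to\rho_*J\to\cO_\fX\to\cO_\cV/\rho_*I\to0.\label{seq2}
\end{gather}
\end{proposition}

\begin{proof}
Everything is clear outside $Z$, so we work with germs at a point of $Z$. By \eqref{GRJ}, every $g\in\cO_\cV$ is matched by some $f$. By \eqref{GR}, every element of $\rho_*J$ matches an element of $\rho_*I\subset\cO_\cV$. These two facts give \eqref{seq2}.

Since $X$ is reduced, $\cO_X$ is a subsheaf of $\rho_*\cO_Y$. If $f$ matches $g$, the restriction of $f$ to $Y$ is $g|_V$. So restriction to $Y$ maps $\cO_\fX$ onto $\cO_X$. Suppose that $f$ is in the kernel. Then $g=tg_1$, and we choose $f_1$ matching $g_1$. The difference $f-tf_1$ lies in $\rho_*(tJ)=t\rho_*J\subset t\cO_\fX$, so $f\in t\cO_\fX$. As $\cO_\fY$ has no $t$-torsion, we get \eqref{seq1}. Hence $\cO_\fX/t^k\cO_\fX$ is flat over $\CC[t]/t^k$, with reduction $\cO_X$.

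It remains to check that this is the structure sheaf of a complex space. Choose $g_1,\dots,g_e\in\cO_\cV$ which locally embed $X$ in $\CC^e$, and $f_i$ matching $g_i$. For a holomorphic function $\varphi$ on $\CC^e\times\Delta$, the section $\varphi(f_1,\dots,f_e,t)$ of $\rho_*\cO_\fY$ is defined, and it matches $\varphi(g_1,\dots,g_e,t)$. So we get a homomorphism $\cO_{\CC^e\times\Delta}\to\cO_\fX/t^k\cO_\fX$. It is surjective, since it is so modulo $t$. Its target is coherent, being an iterated extension of copies of $\cO_X$.
\end{proof}

\subsection{Extending the line bundles}

We will identify the obstruction to extending a line bundle to $\fX$ with a period of $\Theta$.

\begin{lemma}\label{trace}
The natural map $H^2(Y,\omega_Y)\to\HH^4$ is not zero.
\end{lemma}

\begin{proof}
Coherent sheaves on $Y$ have no cohomology above degree $2$, so $\HH^4$ is the cokernel of $d:H^2(Y,\bOm^1)\to H^2(Y,\omega_Y)$. Let $Y^\circ\subset Y$ be the open set where the reference families are smooth over $\Delta$. Its complement has dimension at most $1$. By \eqref{curve}, every class in $H^2(Y,\bOm^1)$ comes from $H^2_c(Y^\circ,\Omega^1_{Y^\circ})$. The trace map of Serre duality on $H^2(Y,\omega_Y)$ is nonzero, and on $H^2_c(Y^\circ,\omega_{Y^\circ})$ it is given by integration. By Stokes' theorem it vanishes on the image of $d$.
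\end{proof}

\begin{proposition}\label{line_bundles}
Every line bundle on $X$ extends to $\fX$.
\end{proposition}

\begin{proof}
The cohomology of $J$ is computed by the \v Cech complex of a finite Stein cover. This complex is $t$-adically complete, has no $t$-torsion, and computes $H^\bullet(Y,\omega_Y)$ modulo $t$. Hence the $\CC[[t]]$-modules $H^i(Y,J)$ are finitely generated and $H^3(Y,J)=0$. In particular $H^2(Y,J)\to H^2(Y,\omega_Y)$ is surjective.

Put $M:=H^2(X,\cO_\fX)$. The last term of \eqref{seq2} is coherent and supported on $Z$. So \eqref{curve} and \eqref{GRJ} show that $H^2(Y,J)\to M$ is surjective. By \eqref{seq1} and $H^1(X,\cO_X)=0$, the module $M$ has no $t$-torsion, and $M/tM$ embeds in $H^2(X,\cO_X)\cong\CC$. Therefore $M$ is free of rank at most one.

For $f\in\cO_\fY$ the form $f\Theta$ is closed. So multiplication by $\Theta$ is a morphism of complexes $\cO_\fY[-2]\to\cA[1/t]$. It induces a $\CC[[t]]$-linear map
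\[
\tau:M\longrightarrow H^2(Y,\cO_\fY)\longrightarrow\HH^4((t)).
\]
By Proposition \ref{formalY}(3), the composition of $\tau$ with $H^2(Y,J)\to M$ takes values in $\HH^4[[t]]$, and modulo $t$ it induces the map of Lemma \ref{trace}. Thus $\tau(M)\subset\HH^4[[t]]$ and $\tau\ne0$. It follows that $\tau$ is injective.

Let $L\in\Pic(X)$ and let $\ell\in M$ be the image of $c_1(L)\in H^2(X,\ZZ)$. By the exponential sequence, $\ell$ maps to zero in $H^2(X,\cO_X)$. So $\ell\in tM$ and $\tau(\ell)\in t\,\HH^4[[t]]$. On the other hand, Lemma \ref{constant} gives
\[
\tau(\ell)=[\Theta]\cdot c_1(\rho^*L)=\sum_k\big(\theta_k(\Theta)\cdot c_1(\rho^*L)\big)\,t^k,
\]
and the terms with $k\ge1$ vanish by Theorem \ref{closed_form} and Lemma \ref{hodge}. Hence $\tau(\ell)=0$, and so $\ell=0$.

Let $\fX_k$ be the reduction of $\fX$ modulo $t^k$. By the exponential sequence of $\fX_k$, there is a line bundle on $\fX_k$ with first Chern class $c_1(L)$. It is unique up to isomorphism, because $H^1(\fX_k,\cO_{\fX_k})=0$. So these line bundles are compatible and extend $L$.
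\end{proof}

\section{Projective smoothings}\label{sec_projective}

The group $\Pic(X)$ embeds in $H^2(X,\ZZ)$, so it is finitely generated. We choose very ample generators $L_1,\dots,L_s$ with $H^1(X,L_i)=0$, and use them to embed $X$ in a product $\Pi$ of $s$ projective spaces. We will show that $[X]\in\Hilb(\Pi)$ is a limit of smooth surfaces. The morphism $\fY\to\fX$ might contract curves in the general fibre, so we proceed in two steps.

\begin{proposition}\label{to_duval}
The point $[X]\in\Hilb(\Pi)$ is a limit of K3 surfaces with at worst Du Val singularities.
\end{proposition}

\begin{proof}
By Proposition \ref{line_bundles} the $L_i$ extend to $\fX$. Their sections extend too, so $\fX$ is an embedded deformation of $X\subset\Pi$.

The compact complex space $Y$ has a semiuniversal deformation \cite{Gra}. Consider triples consisting of a point of its base, a point of $\Hilb(\Pi)$, and a morphism between the corresponding fibres. They are parametrized by an open subspace of a relative Douady space \cite{Po}, and $\fY\to\fX$ defines a formal arc in this complex space. By Artin's theorem \cite{Ar}, a formal arc can be approximated to any given order by a convergent one. We obtain proper flat families $(Y_t)$ and $(X_t\subset\Pi)$ over $\Delta$, with a family of morphisms $\rho_t:Y_t\to X_t$ such that $\rho_0=\rho$. For small $t$, the surface $X_t$ is reduced, connected and Gorenstein with $H^1(\cO_{X_t})=0$. The form $\sigma$ extends since $H^1(X,\omega_X)=0$, so $X_t$ is a K3 surface.

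The reference families are smooth where $t\ne0$. By Proposition \ref{formalY}(1) and the compactness of $Y$, some power $t^a$ lies in the second Fitting ideal of the relative K\"ahler differentials of every truncation of $\fY$. We take an approximation which is correct modulo $t^{a+1}$. By Nakayama's lemma, $t^a$ lies in the corresponding ideal of the convergent family. So $Y_t$ is smooth for small $t\ne0$. It is connected, because $h^0(\cO_Y)=1$. The locus over which the morphism of total spaces is not an isomorphism is analytic, and meets $X$ inside $Z$. So it meets $X_t$ in dimension at most $1$, and $\rho_t$ is a resolution of singularities.

The cone $Q$ of $\cO_\cV\to R\rho_*\cO_\cY$ has coherent cohomology supported on the compact set $Z$. The cone of $\cO_X\to R\rho_*\cO_Y$ is the cone of $t:Q\to Q$, so it has Euler characteristic zero. Therefore
\[
\chi(\cO_{Y_t})=\chi(\cO_Y)=\chi(\cO_X)=2,
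\]
and $Y_t$ carries a nonzero holomorphic $2$-form. Under the inclusion $\rho_{t*}\omega_{Y_t}\subset\omega_{X_t}\cong\cO_{X_t}$ this form is a nonzero constant, so the inclusion is an equality. A Cohen--Macaulay variety with this property has rational singularities \cite[Lemma 5.12]{KM}. Rational Gorenstein surface singularities are Du Val.
\end{proof}

The second step is classical; for a single line bundle see also \cite[Proposition 5.18]{FM}.

\begin{lemma}\label{duval}
Let $X'\subset\Pi$ be a K3 surface with Du Val singularities, and let $L_i'$ be the restrictions of the hyperplane bundles of the factors of $\Pi$. If $H^1(X',L'_i)=0$ for all $i$, then $[X']\in\Hilb(\Pi)$ is a limit of smooth surfaces.
\end{lemma}

\begin{proof}
The minimal resolution $S$ of $X'$ is a smooth K3 surface. Let $\Lambda\subset H^{1,1}(S)$ be the span of the classes of the $L_i'$. Let $\Phi$ be the finite set of classes of square $-2$ in the lattice spanned by the exceptional curves. Each $\delta\in\Phi$ is orthogonal to $\Lambda$ but not to itself, so $\delta\notin\Lambda$. By the local Torelli theorem, the deformations of $S$ on which $\Lambda$ stays of type $(1,1)$ form a smooth germ with tangent space $\Lambda^\perp\subset H^{1,1}(S)$. Choose a disc in it whose tangent vector is not orthogonal to any $\delta\in\Phi$. Then no $\delta\in\Phi$ is algebraic on the nearby fibres.

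Every deformation of $S$ contracts to a deformation of $X'$, and the contracted curves have classes in $\Phi$ \cite{BW}. So our disc gives a smoothing of $X'$. The classes of the $L_i'$ are of type $(1,1)$ on its smooth fibres, and the groups $H^2(\cO)$ of the fibres form a line bundle on the disc. Hence the $L_i'$ extend, by the exponential sequence. Their sections extend as well, and embed the smoothing in $\Pi\times\Delta$.
\end{proof}

\vskip 2mm
\noindent{\bf Proof of Theorem \ref{main}.}
Clearly (3) implies (2). On a projective smoothing, $\sigma$ extends near the central fibre because $H^1(X,\omega_X)=0$. So (2) implies (1).

Assume (1). If $X$ is smooth, the trivial family satisfies (3). Otherwise, by Proposition \ref{to_duval}, semicontinuity and Lemma \ref{duval}, the point $[X]$ lies in the closure of the Zariski open subset of $\Hilb(\Pi)$ which parametrizes smooth surfaces. So there are a smooth connected algebraic curve $B$, a point $b_0\in B$, and a morphism $B\to\Hilb(\Pi)$ which sends $b_0$ to $[X]$ and all other points into this open subset. The induced family $\cX\subset\Pi\times B$ is a projective smoothing of $X$. The hyperplane bundles of the factors of $\Pi$ restrict to generators of $\Pic(X)$, so (3) holds. \qed

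\section{Applications and examples}\label{sec_applications}

\subsection{Normal surfaces and moduli of sheaves}

We now deduce the remaining statements of the introduction.

\vskip 2mm
\noindent{\bf Proof of Theorem \ref{normal}.}
(1) A smoothing of $X$ induces a smoothing of each singular point. Conversely, let $\cV$ be the disjoint union of smoothings of the singular points. The sheaf $\omega_{\cV/\Delta}$ is invertible and restricts to $\omega_V$, so $\sigma$ lifts near each of the finitely many points of $Z$. Thus $X$ has a local smoothing, and Theorem \ref{main} applies.

(2) By Kawamata--Viehweg vanishing on a resolution, $H^1(X,\cO_X(-1))=0$. By duality, $H^1(X,\cO_X(1))=0$. So the coordinates of $\PP^m$ extend to a smoothing of $(X,\cO_X(1))$, and they embed the fibres near $X$.

(3) Isolated complete intersection singularities are smoothable. So are isolated Gorenstein singularities of codimension at most $3$ and dimension at most $6$, by a theorem of Waldi; see \cite{Gre}. \qed

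\vskip 2mm
\noindent{\bf Proof of Corollary \ref{sheaves}.}
Take a smoothing as in Theorem \ref{main}(3). Every pair $(X,L)$ is then smoothable, which is the hypothesis of the two quoted results. Let $F$ be a simple perfect sheaf of positive rank, and extend $\det F$ to $\cX$. The relative moduli stack of simple perfect sheaves with this determinant is smooth over $B$ by \cite[Lemma 3.4]{FM}. Hence it has a section through $F$ over an \'etale neighbourhood of $b_0$. \qed

\begin{remark}
The closedness of the Mukai form can also be obtained without any smoothing, from the theory of shifted symplectic structures \cite{PTVV}. The point of Corollary \ref{sheaves} is that the spaces $\PSpl(r;L,c_2)$ are special fibres of smooth families of moduli spaces on smooth K3 surfaces.
\end{remark}

\subsection{Two examples}

The first example shows that Theorem \ref{normal} cannot be proved by globalizing all local deformations. The second shows that, for surfaces which are not normal, the neighbourhood of the singular locus in Theorem \ref{main} cannot be replaced by neighbourhoods of its points.

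\begin{example}\label{ex_obstructed}
Let $X$ be a normal K3 surface whose resolution has irregularity $q$. The space $H^2(X,T_X)$ is dual to $\Hom(T_X,\cO_X)=H^0(U,\Omega^1_U)$, so it has dimension at least $q$. Hence the criterion of \cite[Theorem 5.12]{FM} never applies when $q>0$, and the obstructions can really occur. For the cone over a smooth plane quartic, the map from first order deformations of $(X,\cO_X(1))$ to first order deformations of the vertex has a cokernel of dimension $4$, by \cite[Example 5.16]{FM}. Theorem \ref{normal} says that such obstructions never exclude all smoothings.
\end{example}

\begin{example}
This is a standard example, in the spirit of \cite{Fr}. Let $S$ be the blow-up of $\PP^2$ at ten points of a smooth cubic, and let $E\subset S$ be the strict transform of the cubic. Let $X$ be the union of two copies of $S$, glued along $E$ by the identity. The surface $X$ is finite over $S$, hence projective, and $H^1(X,\cO_X)=0$. If $\eta$ generates $\omega_S(E)$, then $(\eta,-\eta)$ generates $\omega_X$. So $X$ is a K3 surface.

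Every singular point of $X$ is a normal crossing point, hence smoothable. However, a smoothing of a neighbourhood of $E$ would give a nonzero section of $T^1_X\cong N_{E/S}^{\otimes2}$, at the first order where it is not locally trivial. This line bundle has degree $-2$. So $X$ has no local smoothing, and it is not smoothable.
\end{example}

\end{document}
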